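\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\nq}{\mathrm{NQ}_{\ell_1}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\bt}{\mathbf{T}}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The $\ell_1$ index of surjectively universal Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every countable ordinal $\xi\geq 1$ we decide which classes of Banach
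spaces consist of isometric quotients of one separable space with Bourgain
$\ell_1$ index at most $\omega^\xi$. In particular, all separable spaces of
index at most $\omega^\xi$ are isometric quotients of a space with a monotone
basis and index $\omega^{\xi+1}$, and this value is optimal for every $\xi$.
We also decide which classes consist of quotients of one separable space
that does not have $\ell_1$ as a quotient.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $Y$ is \emph{surjectively universal} for a class $\ccc$ if
it can be mapped onto each member of $\ccc$ by a bounded linear operator.
The classical example is $\ell_1$, which serves for all separable spaces.
In fact, each separable space is an \emph{isometric quotient} of $\ell_1$;
that is, the operator can be chosen to map the open unit ball onto the open
unit ball.

P. Dodos \cite{D2} found out when a smaller space will do. Let $\sbs$ be
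Bossard's standard Borel space of separable Banach spaces \cite{Bos}. For a
Banach space $X$ and $\delta\geq 1$ let $T(X,\delta)$ be the tree of all finite
sequences $(x_i)_{i=1}^n$ in the closed unit ball $B_X$ such that
\[ \Big\|\sum_{i=1}^n b_ix_i\Big\|\geq \frac1\delta\sum_{i=1}^n|b_i|
\quad\text{for all } b_1,\dots,b_n\in\rr. \]
Bourgain's $\ell_1$ index \cite{Bou} is
$\phi(X)=\sup_\delta o(T(X,\delta))$, where $o$ denotes the order of a tree.
By \cite[Theorem 2]{D2}, a class $\ccc\subseteq\sbs$ has a separable
surjectively universal space $Y$ not containing $\ell_1$ exactly when
$\sup_{X\in\ccc}\phi(X)<\omega_1$, and exactly when $\ccc$ is contained in
an analytic set of spaces not containing $\ell_1$.

This theorem shows that $\phi(Y)$ is countable but gives no estimate for it.
The same is true when $\ccc$ has a single member: the function of $\phi(X)$
which bounds the index of a space with a basis mapping onto $X$ is obtained in
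\cite[Corollary 27]{D2} from a boundedness principle. Explicit results are
known for the Szlenk index. Following earlier work such as \cite{FOSZ},
R. M. Causey \cite[Theorem 6.4]{C} showed that the separable spaces of Szlenk
index at most $\omega^\xi$ are quotients of one space of Szlenk index at most
$\omega^{\xi+1}$. Those results concern spaces with separable dual, whereas a
bound on $\phi$ does not force the dual to be separable. We are thus led to
the following problem.
\begin{enumerate}
\item[\textbf{(P)}] Given $\ccc\subseteq\sbs$, how small can the $\ell_1$ index
of a separable surjectively universal space for $\ccc$ be?
\end{enumerate}
By a theorem of R. Judd and E. Odell \cite{JO}, the index of an
infinite-dimensional separable space not containing $\ell_1$ has the form
$\omega^\xi$ with $1\leq\xi<\omega_1$. Our first result therefore covers all
possible values.

\begin{thm}\label{main}
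Let $\ccc\subseteq\sbs$ and $1\leq\xi<\omega_1$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a space $Y$ with a monotone Schauder basis and
$\phi(Y)\leq\omega^\xi$ having every member of $\ccc$ as an isometric quotient.
\item[(ii)] There is a separable space $Y$ with $\phi(Y)\leq\omega^\xi$ having
every member of $\ccc$ as an isometric quotient.
\item[(iii)] For every $\delta\geq1$ we have
$\sup\{o(T(X,\delta)):X\in\ccc\}<\omega^\xi$.
\end{enumerate}
\end{thm}

The version for arbitrary quotient maps follows at once
(Corollary \ref{cor}). Our second result is the sharp quantitative form of
Dodos' theorem.

\begin{thm}\label{sharp}
Let $1\leq\xi<\omega_1$ and $\ccc_\xi=\{X\in\sbs:\phi(X)\leq\omega^\xi\}$.
\begin{enumerate}
\item[(i)] There is a space $U_\xi$ with a monotone Schauder basis and
$\phi(U_\xi)=\omega^{\xi+1}$ having every member of $\ccc_\xi$ as an
isometric quotient.
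\item[(ii)] If a separable space $Y$ is surjectively universal for the
reflexive members of $\ccc_\xi$ with an unconditional basis, then
$\phi(Y)\geq\omega^{\xi+1}$.
\end{enumerate}
\end{thm}

The work in \cite{D2} was motivated by the search for a dual of the theorem in
\cite{D1}, which describes the classes that embed into a separable space not
containing all separable spaces. Now a space may contain $\ell_1$ and still fail
to be surjectively universal for $\sbs$; the space $C(2^\nn)$ is an example.
So the exact dual concerns the set $\nq$ of all $X\in\sbs$ which do not have
$\ell_1$ as a quotient. Let $T_c(X,\delta)$ be the tree of all
$(x_i)_{i=1}^n$ in $B_X$ for which there is an operator $P:X\to\ell_1^n$ with
$\|P\|\leq\delta$ and $Px_i=e_i$ for every $i$, where $(e_i)$ is the unit
vector basis. We call $P$ a \emph{witness}, and we set
$\psi(X)=\sup_\delta o(T_c(X,\delta))$.

\begin{thm}\label{dual}
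Let $\ccc\subseteq\sbs$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some separable space is surjectively universal for $\ccc$ but not
for $\sbs$.
\item[(ii)] We have $\sup\{\psi(X):X\in\ccc\}<\omega_1$.
\item[(iii)] The class $\ccc$ is contained in an analytic subset of $\nq$.
\end{enumerate}
\end{thm}

Here too we find the optimal index (Theorem \ref{dualq}).

Let us indicate the origin of the tools. Gluing a class of spaces along a tree
is the method of S. A. Argyros and Dodos \cite{AD}; isometric versions are due
to O. Kurka \cite{Ku}. Obtaining quotient maps from norms defined by partial
sums is an idea found in \cite{Sch,D2}. Our norm combines that of the James tree
space \cite{Ja} with those of G. Pisier and Q. Xu \cite{PX}, and
Proposition \ref{px} is a version for trees of their estimate for random series.
That estimate concerns Rademacher averages. To connect it with ordinal indices
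we prove a weighted relative of J. Elton's theorem \cite{E} and an ordinal
version of V. Pt\'ak's lemma \cite{Pt}, the latter in the spirit of the repeated
averages of \cite{AMT}.

Background is collected in \S2, and the two combinatorial results are proved
in \S3. The universal space is constructed in \S4. Theorems \ref{main},
\ref{sharp} and \ref{dual} are proved in \S5. In \S6 we show that the
construction also preserves Rademacher type, and we state two problems.

\section{Background material}

All spaces are real. We use \cite{LT} and \cite{Ke} as general references.

\subsection{Trees}

A \emph{tree} on a set $\Lambda$ is a non-empty set of finite sequences in
$\Lambda$ that contains all initial segments of its members. We write
$\sqsubseteq$ for extension, $\con$ for concatenation, $|t|$ for the length of
$t$, and $t^-$ for the immediate predecessor of $t\neq\varnothing$. The rank
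$\rho_T(s)$ of $s\in T$ is $\infty$ if $s$ lies on an infinite branch, and is
$\sup\{\rho_T(s\con\lambda)+1:s\con\lambda\in T\}$ otherwise. The symbol
$\infty$ exceeds every ordinal. We put $\rho(T)=\rho_T(\varnothing)$ and
$o(T)=\rho(T)+1$. Thus, for $\xi\geq1$, we have $\phi(X)\leq\omega^\xi$ if and
only if $\rho(T(X,\delta))<\omega^\xi$ for every $\delta$, and similarly for
$\psi$. The following facts are standard.
\begin{enumerate}
\item[(T1)] If some map $S\to T$ preserves strict extension, then
$\rho(S)\leq\rho(T)$. If an ordinal-valued function $h$ on $T$ strictly decreases
under extension, then $\rho(T)\leq h(\varnothing)$.
\item[(T2)] If $\rho_T(s)\geq\beta$, then the tree
$T_{s,\beta}=\{u: s\con u\in T,\ \rho_T(s\con u)\geq\beta\}$ satisfies
$\rho_T(s)=\beta+\rho(T_{s,\beta})$.
\item[(T3)] The rank of a finite union of trees is the largest of their ranks.
\end{enumerate}
For a sequence $m=(m_\nu)_{\nu\geq1}$ of positive integers let $T[m]$ be the
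tree of all $(u_1,\dots,u_M)$ such that $|u_\nu|=m_\nu$ for every $\nu$ and
$u_1\con\cdots\con u_M\in T$.
\begin{enumerate}
\item[(T4)] If $\xi\geq1$ and $\rho(T)\geq\omega^\xi$, then
$\rho(T[m])\geq\omega^\xi$.
\end{enumerate}
Indeed, by induction on $\beta$, a node of $T[m]$ whose concatenation has rank
at least $\omega\beta$ in $T$ has rank at least $\omega\beta$ in $T[m]$. At the
successor step one uses that a node of $T$ of rank at least
$\omega\beta+\omega$ has extensions of every greater length with rank at least
$\omega\beta$.

\subsection{The two indices}

The trees in \cite{D2} allow vectors of norm at most $\delta$. Rescaling shows
that they define the same index $\phi$ for spaces not containing $\ell_1$.
Clearly $T_c(X,\delta)\subseteq T(X,\delta)$, so $\psi\leq\phi$. Both trees are
closed under subsequences and permutations, and their nodes are linearly
independent sequences.

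\begin{lem}\label{basic}
Let $\bt$ stand for either $T$ or $T_c$.
\begin{enumerate}
\item[(i)] If $(x_i)\in\bt(X,\delta)$, $x_i'\in B_X$ and
$\|x_i-x_i'\|\leq 1/(2\delta)$, then $(x'_i)\in\bt(X,2\delta)$. Hence, for every
dense $D\subseteq B_X$, the nodes of $\bt(X,2\delta)$ with terms in $D$ form a
tree of rank at least $\rho(\bt(X,\delta))$.
\item[(ii)] If $Q:Y\to X$ has norm at most one and $B_X\subseteq C\,Q(B_Y)$ with
$C\geq1$, then $\rho(\bt(X,\delta))\leq\rho(\bt(Y,C\delta))$.
\item[(iii)] For $X\in\sbs$ we have $X\in\nq$ if and only if $\psi(X)<\omega_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $T$ use the triangle inequality. For $T_c$ let $P$ be a witness and
define $J:\ell_1^n\to X$ by $Je_i=x_i'$. Then $\|PJ-\mathrm{Id}\|\leq1/2$, and
$(PJ)^{-1}P$ is a witness for $(x_i')$. The second assertion follows from (T1).

(ii) As in \cite[Lemma 10]{D2}, replace each $x\in B_X$ by some $y_x\in B_Y$ with
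$Qy_x=x/C$ and use (T1). A witness $P$ is replaced by $CPQ$.

(iii) By (i), applied to a countable set $D$, either $\psi(X)<\omega_1$ or some
$T_c(X,\delta)$ has an infinite branch $(x_i)$. In the latter case a
coordinatewise cluster point of the witnesses is a bounded operator
$P:X\to\ell_1$ with $Px_i=e_i$ for every $i$, and $P$ is onto. Conversely, if
$\ell_1$ is a quotient of $X$, then $\psi(X)\geq\psi(\ell_1)=\infty$ by (ii).
\end{proof}

The next lemma is proved by the method used for $\phi$ in \cite{JO} and
\cite[\S3]{BCFW}.

\begin{lem}\label{power}
If $Y\in\nq$ is infinite-dimensional, then $\psi(Y)=\omega^\xi$ for some
$1\leq\xi<\omega_1$.
\end{lem}

\begin{proof}
Every finite linearly independent sequence in $B_Y$ belongs to some
$T_c(Y,\delta)$, so $\psi(Y)\geq\omega$. Let $\xi\geq1$ be least with
$\psi(Y)\leq\omega^\xi$. Equality is clear unless $\xi=\eta+1$ with $\eta\geq1$.
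In that case fix $\delta$ with $\rho(T_c(Y,\delta))\geq\omega^\eta$.

Let $H\subseteq Y$ be a subspace of finite codimension $d$. Any $d+1$ vectors
have a combination $\sum b_ix_i\in H$ with $\sum|b_i|=1$. Replacing successive
blocks of a node of $T_c(Y,\delta)$ by such combinations gives another node:
compose the witness with the map sending $e_i$ to $\operatorname{sgn}(b_i)e_j$
when $i$ lies in the $j$-th block. By (T4), the nodes of $T_c(Y,\delta)$ with
terms in $H$ form a tree of rank at least $\omega^\eta$.

Let $s=(x_i)\in T_c(Y,\delta')$ have witness $P$, and put $Je_i=x_i$. If
$u\in T_c(Y,\delta)$ has terms in $\ker P$ and witness $P'$, then
$(P,P'(\mathrm{Id}-JP))$ witnesses that $s\con u\in T_c(Y,\delta'')$, where
$\delta''=\delta'+\delta(1+\delta')$. So $s$ has rank at least $\omega^\eta$ in
$T_c(Y,\delta'')$. By (T2),
\[ \rho(T_c(Y,\delta''))\geq\omega^\eta+\rho(T_c(Y,\delta')). \]
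Iterating, we get $\psi(Y)\geq\omega^\eta k$ for every integer $k$.
\end{proof}

\subsection{Random signs}

Let $(r_i)$ be the coordinate functions on $\{-1,1\}^\nn$, or on $\{-1,1\}^n$,
with the uniform probability. By the inequalities of Kahane and Khintchine,
there is an absolute constant $K$ such that
\begin{equation}\label{kk}
\Big(\ex\big\|\sum r_ix_i\big\|^4\Big)^{1/4}\leq K\,\ex\big\|\sum r_ix_i\big\|
\quad\text{and}\quad
\Big(\sum b_i^2\Big)^{1/2}\leq 2\,\ex\big|\sum r_ib_i\big|
\end{equation}
for all vectors $x_i$ and scalars $b_i$. We also need the following combination
of symmetrization and the contraction principle
\cite[Lemma 6.3 and Theorem 4.12]{LeT}. If $z^*_1,\dots,z^*_M$ are independent,
finitely-valued random elements of $X^*$, independent of $(r_\mu)$, then
\begin{equation}\label{contr}
\ex\sup_{x\in B_X}\sum_\mu|z^*_\mu(x)|\leq
\sup_{x\in B_X}\sum_\mu\ex|z^*_\mu(x)|+4\,\ex\big\|\sum_\mu r_\mu z_\mu^*\big\|.
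\end{equation}

For the index $\psi$ the role of the Rademacher average is played by
\[ \gamma_X(x_1,\dots,x_n)=\inf\big\{\|G\|_\infty:\
G:\{-1,1\}^n\to X \text{ and } \ex(r_iG)=x_i \text{ for all } i\big\}. \]
This is a quotient norm on $X^n$, and the Hahn--Banach theorem gives
\begin{equation}\label{gdual}
\gamma_X(x_1,\dots,x_n)=\max\Big\{\sum x_i^*(x_i):\ x_i^*\in X^*,\
\ex\big\|\sum r_ix_i^*\big\|\leq1\Big\}.
\end{equation}
It lies between $\max\|x_i\|$ and $\sum\|x_i\|$, and it is unchanged if zeros are
appended. Using the coordinates of a witness in \eqref{gdual}, we see that
\begin{equation}\label{glow}
(x_i)_{i\in L}\in T_c(X,\delta)\ \Longrightarrow\
\gamma_X(b_1x_1,\dots,b_nx_n)\geq\frac1\delta\sum_{i\in L}|b_i|.
\end{equation}

\section{Averages on trees}

\subsection{Definitions}

For $0<\ee<1$ and $\nu\geq1$ put $m_\nu=\lceil16^\nu\ee^{-2}\rceil$, so that
\begin{equation}\label{mnu}
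\sum_{\nu\geq1}2^\nu m_\nu^{-1/2}\leq\ee.
\end{equation}

\begin{defn}
Let $\{1,\dots,n\}$ be the union of successive intervals $A_1,\dots,A_M$ with
$|A_\nu|=m_\nu$. An \emph{$\ee$-average} is a probability vector
$\alpha=(\alpha_i)_{i=1}^n$ which is constant on each $A_\nu$. We write
$a_\nu=\sum_{i\in A_\nu}\alpha_i$. A set $L\subseteq\{1,\dots,n\}$ is
\emph{$\alpha$-large} if it meets each $A_\nu$ in at most one point and
$\sum\{a_\nu:L\cap A_\nu\neq\varnothing\}\geq\ee$.
\end{defn}

\subsection{Extracting $\ell_1$ sequences}

It is essential that the constants in the next result depend neither on $M$ nor
on the weights $a_\nu$.

\begin{prop}\label{elton}
Let $\alpha=(\alpha_i)_{i=1}^n$ be an $\ee$-average and let $x_1,\dots,x_n\in B_X$.
\begin{enumerate}
\item[(i)] If $\ex\|\sum r_i\alpha_ix_i\|\geq3\ee$, then
$(x_i)_{i\in L}\in T(X,1/\ee)$ for some $\alpha$-large $L$.
\item[(ii)] If $\gamma_X(\alpha_1x_1,\dots,\alpha_nx_n)\geq4\ee$, then
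$(x_i)_{i\in L}\in T_c(X,5/\ee^2)$ for some $\alpha$-large $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $i_\nu\in A_\nu$ $(\nu\leq M)$ independently and uniformly at random. In
both parts we define numbers $c_\nu\leq1$ and fix a choice of the indices with
$\sum a_\nu c_\nu\geq2\ee$. Then $L=\{i_\nu:c_\nu\geq\ee\}$ is $\alpha$-large.
\medskip

\noindent(i) Take an odd function $f:\{-1,1\}^n\to B_{X^*}$ such that $f(\theta)$
norms $\sum\theta_i\alpha_ix_i$ for every $\theta$. Let
$f=\sum_Sf_S\prod_{i\in S}r_i$ be its Walsh expansion. Then
\[ f_\varnothing=0,\qquad \sum_i\alpha_if_{\{i\}}(x_i)\geq3\ee,\qquad
\sum_Sf_S(x)^2\leq1\quad(x\in B_X). \]
For $J\subseteq\{1,\dots,M\}$ write $S(J)=\{i_\mu:\mu\in J\}$, and put
\[ c_\nu=f_{\{i_\nu\}}(x_{i_\nu})-\sum_{J\neq\{\nu\}}|f_{S(J)}(x_{i_\nu})|. \]
Let $J\neq\varnothing,\{\nu\}$ and $\mu=\max(J\setminus\{\nu\})$. Fix all the
indices except $i_\mu$. As $i_\mu$ varies, the vector $x_{i_\nu}$ stays the same
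and $S(J)$ runs through $m_\mu$ different sets. By the Cauchy--Schwarz
inequality, $\ex|f_{S(J)}(x_{i_\nu})|\leq m_\mu^{-1/2}$. For given $\nu$ and
$\mu$ there are at most $2^\mu$ such sets $J$. So \eqref{mnu} yields
$\ex\sum a_\nu c_\nu\geq3\ee-\ee$, and we fix indices with
$\sum a_\nu c_\nu\geq2\ee$.

Given signs $\sigma_1,\dots,\sigma_M$, the functional
$x^*=\sum_Jf_{S(J)}\prod_{\mu\in J}\sigma_\mu$ is the mean of $f$ over the set
$\{\theta:\theta_{i_\mu}=\sigma_\mu\text{ for all }\mu\}$. Hence
$\|x^*\|\leq1$. Moreover, $\sigma_\nu x^*(x_{i_\nu})\geq c_\nu$ for every $\nu$.
Since the signs were arbitrary, $(x_i)_{i\in L}\in T(X,1/\ee)$.
\medskip

\noindent(ii) By \eqref{gdual} there are $x_i^*$ with
$\ex\|\sum r_ix_i^*\|\leq1$ and $\sum\alpha_ix_i^*(x_i)\geq4\ee$. Every subfamily
of $(x_i^*)$ also has Rademacher average at most one; in particular
$\|x_i^*\|\leq1$. For each fixed $x\in B_X$, \eqref{kk} and \eqref{mnu} give
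\begin{equation}\label{small}
\sum_\mu\ex|x^*_{i_\mu}(x)|\leq\sum_\mu 2m_\mu^{-1/2}\leq\ee.
\end{equation}
Define $P:X\to\ell_1^M$ by $Px=(x^*_{i_\mu}(x))_\mu$. By \eqref{contr},
$\ex\|P\|\leq\ee+4\leq5$. Put
\[ c_\nu=x^*_{i_\nu}(x_{i_\nu})-\sum_{\mu\neq\nu}|x^*_{i_\mu}(x_{i_\nu})|. \]
By \eqref{small} and independence, $\ex\sum a_\nu c_\nu\geq3\ee$. We may
therefore fix indices with $\sum a_\nu c_\nu\geq2\ee+\ee\|P\|/5$. As
$c_\nu\leq1$, we also have $\|P\|\leq5/\ee$. Let $P_L:X\to\ell_1(L)$ be given by
$P_Lx=(x_i^*(x))_{i\in L}$, and let $J:\ell_1(L)\to X$ send $e_i$ to $x_i$. Then
\[ \|P_LJb\|_1\geq\sum_{i_\nu\in L}c_\nu|b_{i_\nu}|\geq\ee\|b\|_1 \]
for every $b$. Thus $(P_LJ)^{-1}P_L$ is a witness of norm at most $5/\ee^2$.
\end{proof}

\subsection{Selecting an average}

Let $R$ be a tree on $\Lambda$, and suppose that a finite set
$\Lambda(d)\subseteq\Lambda$ of \emph{labels} is attached to each element $d$ of
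a set $D$. Given $d_1,\dots,d_n\in D$, we call $L\subseteq\{1,\dots,n\}$
\emph{$R$-admissible} if there are $\lambda_i\in\Lambda(d_i)$ such that
$(\lambda_i)_{i\in L}\in R$, the indices being listed in increasing order.

\begin{prop}\label{ptak}
In this setting let $S$ be a tree on $D$, and suppose that
$\rho(R)<\omega^\xi\leq\rho(S)$ with $\xi\geq1$. Then for every $0<\ee<1$ there
are $(d_i)_{i=1}^n\in S$ and an $\ee$-average $\alpha=(\alpha_i)_{i=1}^n$ such
that no $\alpha$-large set is $R$-admissible.
\end{prop}

\begin{proof}
We first disregard the intervals $A_\nu$.

\begin{claim}\label{cptak}
If $\xi\geq0$, $\rho(R)<\omega^\xi\leq\rho(S)$ and $\ee>0$, then there are
$(d_\nu)_{\nu=1}^M\in S$ and a probability $a$ on $\{1,\dots,M\}$ which gives
every $R$-admissible set mass less than $\ee$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cptak}]
We use induction on $\xi$. If $\xi=0$, then $R=\{\varnothing\}$ and any node of
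length one will do. The limit case follows from the inductive hypothesis.

Let $\xi=\eta+1$. Choose integers $k$ and $N$ with $\rho(R)<\omega^\eta k$ and
$k/N\leq\ee/2$. For $p\in R$ define $h(p)\in\{0,\dots,k-1\}$ by
\[ \omega^\eta h(p)\leq\rho_R(p)<\omega^\eta(h(p)+1). \]
We construct $\varnothing=s_0\sqsubset\dots\sqsubset s_N$ in $S$ with
$\rho_S(s_j)\geq\omega^\eta(N-j)$. Suppose that $s_{j-1}$ is given. Let $H_j$ be
the finite set of nodes of $R$ obtained by labelling subsequences of $s_{j-1}$,
the empty node included. Put
\[ S^j=S_{s_{j-1},\,\omega^\eta(N-j)}\quad\text{and}\quad
R^j=\bigcup_{p\in H_j}R_{p,\,\omega^\eta h(p)}. \]
By (T2) and (T3), $\rho(R^j)<\omega^\eta\leq\rho(S^j)$. The inductive hypothesis,
applied with $\ee/2$, gives $u_j\in S^j$ and a probability $a^j$ on its
positions. Set $s_j=s_{j-1}\con u_j$.

Consider the node $s_N$, and let $a$ equal $a^j/N$ on the positions of $u_j$.
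Let $L$ be $R$-admissible, as shown by a sequence of labels $p\in R$. Let $p_j$
be the initial part of $p$ corresponding to positions in $s_j$. The sequence
$(h(p_j))_{j=0}^N$ is non-increasing, so it drops fewer than $k$ times. If
$h(p_j)=h(p_{j-1})$, then the labels at the positions of $u_j$ form a node of
$R^j$, and this part of $L$ has $a^j$-mass less than $\ee/2$. Hence
$a(L)<k/N+\ee/2\leq\ee$.
\end{proof}

By (T4) we may apply the claim to $S[m]$, where the labels of a block are all the
labels of its terms. We obtain a node $(u_1,\dots,u_M)$ and a probability
$(a_\nu)$. Let $(d_i)$ be the concatenation of the blocks, and put
$\alpha_i=a_\nu/m_\nu$ for $i\in A_\nu$. An $\alpha$-large $R$-admissible set
would give an $R$-admissible set of blocks of mass at least $\ee$. So there is no
such set.
\end{proof}

\section{Trees of finite-dimensional spaces}

\subsection{Definitions}

\begin{defn}
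A \emph{tree of spaces} consists of a countable tree $\Gamma$,
finite-dimensional normed spaces $(F_t,\|\cdot\|_t)$ and vectors
$v_t\in B_{F_t}$ $(t\in\Gamma)$. We require that $F_\varnothing=\{0\}$ and that,
for $s\sqsubseteq t$, the space $F_s$ is a linear subspace of $F_t$ on which
$\|\cdot\|_t\leq\|\cdot\|_s$.

A Banach space $X$ is a \emph{limit} of the tree of spaces if there are an
infinite branch $(t_n)$ of $\Gamma$ and a linear map $j:\bigcup_nF_{t_n}\to X$,
of norm at most one on each $F_{t_n}$, such that $(jv_{t_n})$ is dense in $B_X$.
\end{defn}

For $\delta\geq1$ let $R(\delta)$ consist of the empty sequence and all
sequences $((t_i,x_i))_{i=1}^n$ such that the nodes $t_i\in\Gamma$ are pairwise
comparable, $x_i\in B_{F_{t_i}}$, and $(x_i)_{i=1}^n\in T(F_t,\delta)$, where
$t$ is the longest of the $t_i$. Define $R_c(\delta)$ in the same way with $T_c$
in place of $T$. Both sets are trees, because the norms decrease along $\Gamma$.

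\subsection{Coding a class}

An infinite branch of $\Gamma$ need not come from a member of the class we start
with. To keep control of all branches we let the nodes record ranks as well as
norms.

\begin{prop}\label{code}
Let $\ccc\subseteq\sbs$ be non-empty and let $1\leq\xi<\omega_1$.
\begin{enumerate}
\item[(i)] Suppose that $\sup_{X\in\ccc}\rho(T(X,\delta))<\omega^\xi$ for every
$\delta$. Then there is a tree of spaces having each $X\in\ccc$ as a limit and
satisfying $\rho(R(\delta))<\omega^\xi$ for every $\delta$. Each $F_t$ is
$2$-isomorphic to a subspace of a member of $\ccc$.
\item[(ii)] If $\xi\geq2$, the same holds with $T_c$ and $R_c$ in place of $T$
and $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\bt,\mathbf R$ for $T,R$ in case (i) and for $T_c,R_c$ in case (ii). Put
$\zeta_k=\sup_{X\in\ccc}\rho(\bt(X,k))$. For every $d$ fix a countable family of
norms on $\rr^d$ which is dense among all norms for uniform convergence on the
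Euclidean sphere. We regard $\rr^d$ as a subspace of $\rr^{d+1}$.

Let $X\in\ccc$ and $d_n=\min\{n,\dim X\}$. Choose a linearly independent sequence
with dense span in $X$, and identify $\rr^{d_n}$ with the span $E_n\subseteq X$
of its first $d_n$ terms. For $n\geq1$ let $c_n(X)$ be a list made up of $d_n$
and the following data.
\begin{enumerate}
\item[(a)] A norm $|\cdot|_n$ from the fixed family such that
\[ (1+2^{-n})\|x\|_X\leq|x|_n\leq(1+2^{1-n})\|x\|_X\qquad(x\in E_n). \]
\item[(b)] A vector $v_n\in\qq^{d_n}$ with $|v_n|_n\leq1$. We arrange that $(v_n)$
is dense in $B_X$. This is possible since each rational vector of norm less than
one is eligible for all large $n$.
\item[(c)] A finite $\frac1{2n}$-net $D_n\subseteq\qq^{d_n}\cap B_X$ of $B_{E_n}$
which contains the earlier nets.
\item[(d)] For each integer $1\leq k\leq n$, the finitely many nodes of
$\bt(X,k)$ with terms in $D_n$, together with their ranks in $\bt(X,k)$.
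\item[(e)] In case (ii) only, an integer $q_n\geq n$ such that, for
$1\leq k\leq n$, every node of $T_c(E_{q_n},k)$ with terms in $D_n$ belongs to
$T_c(X,k)$.
\end{enumerate}
The integer $q_n$ exists because only finitely many sequences are involved, and
a sequence which lies in $T_c(E_q,k)$ for infinitely many $q$ lies in $T_c(X,k)$:
take a pointwise cluster point of the witnesses.

There are only countably many possible lists. Let $\Gamma$ be the tree of all
initial segments of the sequences $(c_n(X))_{n\geq1}$ with $X\in\ccc$. We say
that $X$ \emph{passes through} the initial segments of its sequence. If
$|t|=n\geq1$, read off $F_t=(\rr^{d_n},|\cdot|_n)$, $v_t=v_n$, $D_t=D_n$ and
$q_t=q_n$ from the last entry of $t$. By (a) and (b) this is a tree of spaces,
every $X\in\ccc$ is a limit of it, and the assertion about $F_t$ holds.

It remains to estimate $\rho(\mathbf R(\delta))$. We may assume that $\delta$ is
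an integer, and we put $k=4\delta$. Call a pair $(t,x)$ with $x\in B_{F_t}$
\emph{high} if $|t|\geq k$. For each high pair use (a) and (c) to fix
$\tilde x\in D_t$ with $\|x-\tilde x\|_t\leq1/k$.

Let $p\in\mathbf R(\delta)$. Denote by $t(p)$ the longest node of $\Gamma$
occurring in $p$, with $t(\varnothing)=\varnothing$. Let $\tilde p$ be the
sequence of the vectors $\tilde x$ assigned to the high terms of $p$, and let
$l(p)$ be the number of the other terms. The vectors in those other terms are
linearly independent elements of $\rr^{k-1}$, so $l(p)<k$. If $p\neq\varnothing$
and $X$ passes through $t(p)$, then by (a) the vectors of $p$ form a node of
$\bt(E_{|t(p)|},2\delta)$. By Lemma \ref{basic}(i),
\begin{equation}\label{round}
\tilde p\in\bt(E_{|t(p)|},k).
\end{equation}

Call $p$ \emph{regular} if $\tilde p\in\bt(X,k)$. For regular $p$ let $h(p)$ be
the rank of $\tilde p$ in $\bt(X,k)$ if $\tilde p\neq\varnothing$, and let
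$h(p)=\zeta_k$ otherwise. By (d), neither definition depends on the space $X$
passing through $t(p)$. If $p\sqsubseteq p'$, a space passing through $t(p')$
also passes through $t(p)$. It follows that the regular nodes form a tree, and
that $h(p)+(k-l(p))$ strictly decreases on this tree. Indeed, a new high term
lowers $h$ and preserves $l$, while any other new term preserves $h$ and raises
$l$.

In case (i) every node is regular by \eqref{round}. Hence
$\rho(R(\delta))\leq\zeta_k+k<\omega^\xi$.

In case (ii) suppose that $p$ is not regular, so that $|t(p)|\geq k$. Let
$p'\in R_c(\delta)$ extend $p$, and let $X$ pass through $t(p')$. By
\eqref{round}, applied to $p'$, we have $\tilde p\in T_c(E_{|t(p')|},k)$. Since
witnesses can be restricted, (e) forces $|t(p')|<q_{t(p)}$. Therefore
$|p'|\leq\dim F_{t(p')}<q_{t(p)}$, and so $p$ has finite rank in $R_c(\delta)$.
The function equal to this rank on the non-regular nodes and to
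$\omega+h(p)+(k-l(p))$ on the regular ones strictly decreases. As $\xi\geq2$, we
conclude that $\rho(R_c(\delta))\leq\omega+\zeta_k+k<\omega^\xi$.
\end{proof}

\subsection{The space $Z$}

Fix a tree of spaces. Let $Z_0$ be the vector space of finitely supported
functions $y$ on $\Gamma$ with $y(t)\in F_t$ for every $t$. A \emph{segment} is a
set $I=\{u:s\sqsubseteq u\sqsubseteq t\}$ with $s\sqsubseteq t\in\Gamma$. For
such a segment we write $F_I=F_t$ and $\|\cdot\|_I=\|\cdot\|_t$. For $y\in Z_0$
put
\[ y(I)=\sum_{u\in I}y(u),\qquad |y|(I)=\|y(I)\|_I,\qquad
y^+(t)=\sum_{u\sqsubseteq t}y(u). \]
For a non-negative function $f$ on the set of segments define
\[ V_k(f)=\sup\Big(\sum_lf(I_l)^2\Big)^{1/2}\quad\text{and}\quad
N(f)=\Big(\sum_{k\geq0}w_kV_k(f)^2\Big)^{1/2}. \]
Here the supremum is over all families $(I_l)$ of at most $2^k$ pairwise disjoint
segments, and $w_k=\frac14(\frac34)^k$. Note that $\sum w_k=1$. The functional
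$N$ is monotone and homogeneous, and Minkowski's inequality in $\ell_{2/p}$ gives
\begin{equation}\label{convex}
N\Big(\big(\sum_if_i^p\big)^{1/p}\Big)\leq\Big(\sum_iN(f_i)^p\Big)^{1/p}
\qquad(1\leq p\leq2).
\end{equation}

\begin{defn}
The space $Z$ is the completion of $Z_0$ under the norm $\|y\|=N(|y|)$. Let
$\mathbf e_t\in Z_0$ take the value $v_t$ at $t$ and vanish elsewhere. The space
$Y_\Gamma$ is the closed linear span of $\{\mathbf e_t:t\in\Gamma\}$ in $Z$.
\end{defn}

\begin{lem}\label{quot}
Every limit of the tree of spaces is an isometric quotient of $Y_\Gamma$. If some
limit is non-zero, then $Y_\Gamma$ has a monotone Schauder basis.
\end{lem}

\begin{proof}
Let $X$, $(t_n)$ and $j$ be as in the definition of a limit, and put
$Qy=j(\sum_ny(t_n))$ for $y\in Z_0$. Then $\|Qy\|\leq V_0(|y|)\leq\|y\|$. Also
$\|\mathbf e_t\|=\|v_t\|_t\leq1$, and $(Q\mathbf e_{t_n})$ is dense in $B_X$. So
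$Q$ maps the open unit ball of $Y_\Gamma$ onto that of $X$.

If $X\neq\{0\}$, infinitely many $\mathbf e_t$ are non-zero. Let $y'$ be the
restriction of $y\in Z_0$ to a tree $\Gamma_0\subseteq\Gamma$. For a segment $I$
meeting $\Gamma_0$, the set $I\cap\Gamma_0$ is a segment and
$|y'|(I)\leq|y|(I\cap\Gamma_0)$. Hence $\|y'\|\leq\|y\|$. Thus, if we enumerate
$\Gamma$ so that every node comes after its predecessors, the non-zero vectors
$\mathbf e_t$ form a monotone basis.
\end{proof}

The next proposition reduces Rademacher averages in $Z$ to averages over single
segments.

\begin{prop}\label{px}
There is an absolute constant $C_1$ with the following property. Let
$y_1,\dots,y_n\in Z_0$ and put $f(I)=(\ex\|\sum_ir_iy_i(I)\|_I^4)^{1/4}$. Then
\[ \Big(\ex\big\|\sum_ir_iy_i\big\|^2\Big)^{1/2}\leq C_1N(f). \]
\end{prop}

\begin{proof}
Put $z=\sum r_iy_i$, $b_k=V_k(f)$ and $\tau_k=2^{-k/2}b_k$. The sequence $(b_k)$
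is bounded and $b_{k+1}\leq\sqrt2\,b_k$. So $(\tau_k)$ is non-increasing and
tends to zero.

\begin{claim}\label{pierce}
There is a set $H_k\subseteq\Gamma$ with $|H_k|<2^k$ which meets every segment
$I$ satisfying $f(I)>\tau_k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{pierce}]
Each such segment meets the support of some $y_i$, so the first nodes of these
segments have bounded length. Among the segments not yet met, choose one whose
first node is as long as possible, add that node to $H_k$, and repeat. The chosen
segments are pairwise disjoint, since a later one meeting an earlier one would
contain its first node. By the definition of $\tau_k$ there are no $2^k$
pairwise disjoint segments with $f>\tau_k$. So the process stops after fewer than
$2^k$ steps.
\end{proof}

Let $\pi_k(t)$ be the longest initial segment of $t$ in $H_k\cup\{\varnothing\}$.
Define a random element $z_k$ of $Z_0$ by $z_k^+(t)=z^+(\pi_k(t))$. It is
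supported on $H_k$. We have $z_0=0$. For large $k$ the set $H_k$ contains the
supports of all the $y_i$, and then $z_k=z$. The difference $z^+(t)-z_k^+(t)$ is
either zero or equal to $z(I)$ for a segment $I$ which ends at $t$ and misses
$H_k$. Consequently $u_k=z_{k+1}-z_k$ satisfies
\begin{equation}\label{uk}
\big(\ex\|u_k^+(t)\|_t^4\big)^{1/4}\leq\tau_k+\tau_{k+1}\leq2\tau_k
\qquad(t\in\Gamma).
\end{equation}

Fix $k$ and let $H=(H_k\cup H_{k+1})\setminus\{\varnothing\}$. This set supports
$u_k$, and $|H|\leq3\cdot2^k$. If a segment $I$ meets $H$, and $s$ and $t$ are
the first and last nodes of $I\cap H$, then $u_k(I)=u_k^+(t)-u_k^+(s^-)$.
Disjoint segments have different nodes $s$ and different nodes $t$. Among $2^j$
disjoint segments at most $m=\min\{2^j,3\cdot2^k\}$ meet $H$. By H\"older's
inequality,
\[ V_j(|u_k|)\leq m^{1/4}\Big[\Big(\sum_{t\in H}\|u_k^+(t)\|_t^4\Big)^{1/4}
+\Big(\sum_{s\in H}\|u_k^+(s^-)\|_{s^-}^4\Big)^{1/4}\Big]. \]
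Taking $L_4$ norms and using \eqref{uk}, we obtain
\[ \big(\ex V_j(|u_k|)^2\big)^{1/2}\leq4\,m^{1/4}|H|^{1/4}\tau_k
\leq7\min\{1,2^{(j-k)/4}\}\,b_k. \]
Since $z=\sum_ku_k$, it follows that
\[ \big(w_j\,\ex V_j(|z|)^2\big)^{1/2}\leq7\sum_{k\geq0}\kappa(j-k)\,w_k^{1/2}b_k, \]
where $\kappa(l)=(3/4)^{l/2}$ for $l\geq0$ and $\kappa(l)=(9/8)^{l/4}$ for $l<0$.
The function $\kappa$ is summable over $\mathbb Z$. Young's inequality now gives
the result with $C_1=7\sum_l\kappa(l)$.
\end{proof}

\subsection{The index of $Z$}

\begin{prop}\label{index}
Let $\xi\geq1$. If $\rho(R(\delta))<\omega^\xi$ for every $\delta$, then
$\phi(Z)\leq\omega^\xi$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{basic}(i) there is $\delta$ such that the tree $S$ of
nodes of $T(Z,\delta)$ with terms in $Z_0$ has rank at least $\omega^\xi$. Fix
$0<\ee<1$ with $7KC_1\sqrt\ee<1/\delta$.

Let $y\in Z_0$. If a segment $I$ meets $\supp y$, let $t(y,I)$ be the last node
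of $I\cap\supp y$ and put $g_y(I)=\|y(I)\|_{t(y,I)}$. Otherwise put $g_y(I)=0$.
Then $|y|\leq g_y$. Cutting each segment $I$ off at $t(y,I)$ shows that
$N(g_y)\leq\|y\|$. Let $\Lambda(y)$ be the set of all pairs
\[ \big(t(y,I),\,y(I)/\lambda\big),\quad\text{where $I$ is a segment, }
\lambda\in\{2^l:l\in\mathbb Z\}\text{ and }\ee\lambda\leq g_y(I)\leq\lambda. \]
The pair $(t(y,I),y(I))$ takes finitely many values, and each value allows
finitely many $\lambda$. So $\Lambda(y)$ is finite. Proposition \ref{ptak} gives
$(y_i)_{i=1}^n\in S$ and an $\ee$-average $\alpha$ such that no $\alpha$-large
set is $R(1/\ee)$-admissible. Write $g_i=g_{y_i}$ and
$g=(\sum\alpha_ig_i^2)^{1/2}$. By \eqref{convex}, $N(g)\leq1$.

\begin{claim}\label{point}
For every segment $I$ we have
$\ex\|\sum_ir_i\alpha_iy_i(I)\|_I\leq7\sqrt\ee\,g(I)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{point}]
We may assume that $g(I)>0$. Choose a power $\lambda$ of $2$ with
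$g(I)\leq\sqrt\ee\,\lambda<2g(I)$. Put $x_i=y_i(I)/\lambda$ if
$g_i(I)\leq\lambda$, and $x_i=0$ otherwise. These vectors lie in $B_{F_I}$.

Suppose that $\ex\|\sum r_i\alpha_ix_i\|_I\geq3\ee$. By Proposition
\ref{elton}(i), $(x_i)_{i\in L}\in T(F_I,1/\ee)$ for some $\alpha$-large $L$. For
$i\in L$ we have $\|x_i\|_I\geq\ee$, whence $\ee\lambda\leq g_i(I)\leq\lambda$
and $(t(y_i,I),x_i)\in\Lambda(y_i)$. All the nodes $t(y_i,I)$ lie in $I$, and
their norms dominate $\|\cdot\|_I$. So these labels form a node of $R(1/\ee)$,
contrary to the choice of $\alpha$. Therefore
\[ \ex\big\|\sum_ir_i\alpha_iy_i(I)\big\|_I
\leq3\ee\lambda+\sum_{g_i(I)>\lambda}\alpha_ig_i(I)
\leq3\ee\lambda+\frac{g(I)^2}{\lambda}\leq7\sqrt\ee\,g(I).\qedhere \]
\end{proof}

By Claim \ref{point}, \eqref{kk} and Proposition \ref{px},
\[ \frac1\delta\leq\Big(\ex\big\|\sum_ir_i\alpha_iy_i\big\|^2\Big)^{1/2}
\leq7KC_1\sqrt\ee\,N(g)<\frac1\delta. \]
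This contradiction proves the proposition.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}

The implication (i)$\Rightarrow$(ii) is trivial. If $Y$ is as in (ii), then Lemma
\ref{basic}(ii) gives $o(T(X,\delta))\leq o(T(Y,2\delta))<\omega^\xi$ for all
$X\in\ccc$, and (iii) follows.

Assume (iii). It remains true after adding a one-dimensional space to $\ccc$.
Take the tree of spaces given by Proposition \ref{code}(i), and let
$Y=Y_\Gamma$. By Proposition \ref{index}, $\phi(Y)\leq\phi(Z)\leq\omega^\xi$. The
other assertions in (i) are contained in Lemma \ref{quot}. \qed
\medskip

We record two consequences. The first is the answer to \textbf{(P)} for arbitrary
quotient maps. The second is the optimal form of \cite[Corollary 27]{D2}.

\begin{cor}\label{cor}
\emph{(i)} Let $1\leq\xi<\omega_1$. A class $\ccc\subseteq\sbs$ has a separable
surjectively universal space $Y$ with $\phi(Y)\leq\omega^\xi$ if and only if its
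members can be equivalently renormed so that condition \emph{(iii)} of Theorem
\ref{main} holds.

\emph{(ii)} Every infinite-dimensional separable space $X$ not containing
$\ell_1$ is an isometric quotient of a space $Y$ with a monotone Schauder basis
and $\phi(Y)=\phi(X)$.
\end{cor}

\begin{proof}
A quotient of $Y$, endowed with the quotient norm, is an isometric quotient of
$Y$. So (i) follows from Theorem \ref{main}. For (ii), write $\phi(X)=\omega^\xi$
by \cite{JO}, apply Theorem \ref{main} to $\{X\}$, and use Lemma \ref{basic}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

The lower bound rests on the following proposition. The space $X$ in it is a
Calder\'on product \cite{Ca} of $\ell_1$ and a lattice built from $Y$.

\begin{prop}\label{lower}
Let $Y$ be separable with $\psi(Y)=\omega^\eta$, where $1\leq\eta<\omega_1$. Then
there is a reflexive space $X$ with an unconditional basis and
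$\phi(X)\leq\omega^\eta$ which is not a quotient of $Y$.
\end{prop}

\begin{proof}
Let $(d_j)$ be a dense sequence of distinct non-zero vectors in $B_Y$. For
$v\in c_{00}$ put $[v]=\gamma_Y(v(1)d_1,\dots,v(m)d_m)$, where $m$ is any integer
beyond the support of $v$. This is a norm on $c_{00}$. Let
$\mathcal V=\{v\in c_{00}:v\geq0,\ [v]<1\}$, and define
\[ \|x\|_X^2=\inf_{v\in\mathcal V}\sum_j\frac{x(j)^2}{v(j)}\qquad(x\in c_{00}), \]
where $0/0=0$ and $c/0=\infty$ for $c>0$. The set $\mathcal V$ and the function
$(a,b)\mapsto a^2/b$ are convex, so $\|\cdot\|_X$ is a seminorm. It is
$1$-unconditional, and $\|e_j\|_X^2=\|d_j\|\in(0,1]$. So it is a norm, and we let
$X$ be the completion.

\begin{claim}\label{upper}
We have $\phi(X)\leq\omega^\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{upper}]
Let $D=\{x\in c_{00}:\|x\|_X<1\}$. If the claim fails, then for some $\delta$ the
tree $S$ of nodes of $T(X,\delta)$ with terms in $D$ has rank at least
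$\omega^\eta$. Fix $\ee>0$ with $5\ee<\delta^{-2}$.

For $x\in D$ choose $v_x\in\mathcal V$ with $\sum_jx(j)^2/v_x(j)\leq1$. Choose
also $G_x:\{-1,1\}^\nn\to B_Y$, depending on finitely many coordinates, with
$\ex(r_jG_x)=v_x(j)d_j$ for every $j$. Let $\Lambda(x)$ be the range of $G_x$.
Apply Proposition \ref{ptak} with $R=T_c(Y,5/\ee^2)$ to get $(x_i)_{i=1}^n\in S$
and an $\ee$-average $\alpha$. Write $v_i=v_{x_i}$ and $G_i=G_{x_i}$. By
Proposition \ref{elton}(ii),
\begin{equation}\label{fibre}
\gamma_Y\big(\alpha_1G_1(\theta),\dots,\alpha_nG_n(\theta)\big)<4\ee
\quad\text{for every }\theta.
\end{equation}

Let $u=\max_i\alpha_iv_i$, the maximum being coordinatewise. By \eqref{gdual}
there are $y_1^*,\dots,y_m^*$ with $\ex\|\sum r_jy_j^*\|\leq1$ and
$[u]=\sum_ju(j)y_j^*(d_j)$. Partition $\{1,\dots,m\}$ into sets $J_1,\dots,J_n$
such that $u=\alpha_iv_i$ on $J_i$, and put
$h_i(\theta)=\sum_{j\in J_i}\theta_jy_j^*$. By \eqref{gdual} and \eqref{fibre},
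\[ [u]=\ex_\theta\sum_i\big\langle h_i(\theta),\alpha_iG_i(\theta)\big\rangle
\leq4\ee\,\ex_\theta\ex_{\theta'}\big\|\sum_i\theta_i'h_i(\theta)\big\|
=4\ee\,\ex\big\|\sum_jr_jy_j^*\big\|\leq4\ee. \]
Hence $u/(5\ee)\in\mathcal V$, and so
\[ \frac1{\delta^2}\leq\ex\big\|\sum_ir_i\alpha_ix_i\big\|_X^2
\leq5\ee\sum_j\sum_i\frac{\alpha_i^2x_i(j)^2}{u(j)}
\leq5\ee\sum_i\alpha_i\sum_j\frac{x_i(j)^2}{v_i(j)}\leq5\ee. \]
This contradicts the choice of $\ee$.
\end{proof}

In particular, $X$ does not contain $\ell_1$. Disjointly supported vectors
satisfy $\|x+x'\|_X^2\geq\|x\|_X^2+\|x'\|_X^2$, so $X$ does not contain $c_0$. By
James' theorem \cite[Theorem 1.c.12]{LT}, $X$ is reflexive.

Let $(d_j)_{j\in L}\in T_c(Y,\delta)$. By \eqref{glow},
$\sum_{j\in L}v(j)\leq\delta$ for every $v\in\mathcal V$. The Cauchy--Schwarz
inequality gives $\sum_{j\in L}|x(j)|\leq\sqrt\delta\,\|x\|_X$, which shows that
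$(e_j)_{j\in L}\in T_c(X,\sqrt\delta)$. Put $h(\delta)=\rho(T_c(Y,\delta))$. If
$X$ were a quotient of $Y$, Lemma \ref{basic} would yield $C\geq1$ such that
\[ h(\delta)\leq\rho\big(T_c(X,\sqrt{2\delta})\big)\leq h(C\sqrt{2\delta})
\qquad(\delta\geq1). \]
Then $h(\delta)\leq h(\delta/2)$ for $\delta\geq8C^2$, so the non-decreasing
function $h$ would attain its supremum. This is impossible, because $\psi(Y)$ is
a limit ordinal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Y$ be as in (ii). We show that in fact
\begin{equation}\label{psilow}
\psi(Y)\geq\omega^{\xi+1}.
\end{equation}
The space $Y$ maps onto $\ell_2$, so it is infinite-dimensional. If
\eqref{psilow} fails, Lemma \ref{power} gives $\psi(Y)=\omega^\eta$ with
$1\leq\eta\leq\xi$, and Proposition \ref{lower} contradicts the universality of
$Y$. Since $\phi\geq\psi$, part (ii) follows.

For every $\delta$ we have
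$\sup_{X\in\ccc_\xi}o(T(X,\delta))\leq\omega^\xi<\omega^{\xi+1}$. So Theorem
\ref{main} provides a space $U_\xi$ as in (i) with
$\phi(U_\xi)\leq\omega^{\xi+1}$. Equality holds by (ii).
\end{proof}

\subsection{Proof of Theorem \ref{dual}}

We first prove the counterpart of Theorem \ref{main} for the index $\psi$.

\begin{thm}\label{dualq}
Let $\ccc\subseteq\sbs$ and $1\leq\xi<\omega_1$. There is a separable space $W$
with $\psi(W)\leq\omega^\xi$ having every member of $\ccc$ as an isometric
quotient if and only if $\sup\{o(T_c(X,\delta)):X\in\ccc\}<\omega^\xi$ for every
$\delta\geq1$. For $\xi\geq2$ the space $W$ can be taken to have a Schauder
basis.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{basic}(ii). For sufficiency we may assume that
$\ccc$ contains a non-zero space.
\medskip

\noindent\textsc{Case 1:} $\xi\geq2$. Take the tree of spaces given by
Proposition \ref{code}(ii), and let $W$ be the completion of $Z_0$ under the norm
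$\|y\|_W=\sup_t\|y^+(t)\|_t$. As in Lemma \ref{quot}, every limit is an isometric
quotient of $W$, and the restrictions to finite trees $\Gamma_0\subseteq\Gamma$
are contractions. In particular, $W$ has the bounded approximation property.

Let $C_0$ be the $c_0$-sum of a sequence of finite-dimensional spaces which is
dense for the Banach--Mazur distance. By W. Lusky's theorem \cite{Lu} (see also
\cite[Theorem 12]{D2}), the direct sum of $C_0$ and any separable space with the
bounded approximation property has a basis. Attach the summands of $C_0$ to new
terminal nodes of length one. This replaces $W$ by $W\oplus_\infty C_0$, and it
replaces $R_c(\delta)$ by its union with a tree of rank at most $\omega$. So we
may assume that $W$ has a basis.

Suppose that $\psi(W)>\omega^\xi$. For some $\delta$ the tree $S$ of nodes of
$T_c(W,\delta)$ with terms in $Z_0$ has rank at least $\omega^\xi$. Fix $\ee>0$
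with $4\ee<1/\delta$. For $y\in Z_0\cap B_W$ let
$\Lambda(y)=\{(t,y^+(t)):t\in\supp y\}$. Apply Proposition \ref{ptak} with
$R=R_c(5/\ee^2)$ to get $(y_i)_{i=1}^n\in S$ and an $\ee$-average $\alpha$.

Let $t\in\Gamma$. If $y_i^+(t)\neq0$, then $y_i^+(t)=y_i^+(t_i)$ for some
$t_i\in\supp y_i$ with $t_i\sqsubseteq t$. Hence every set $L$ with
$(y_i^+(t))_{i\in L}\in T_c(F_t,5/\ee^2)$ is $R$-admissible. By Proposition
\ref{elton}(ii) there is $G_t:\{-1,1\}^n\to F_t$ with $\|G_t\|_\infty<4\ee$ and
$\ex(r_iG_t)=\alpha_iy_i^+(t)$ for every $i$.

Let $\Gamma_0\subseteq\Gamma$ be a finite tree containing the supports of the
$y_i$. Define $G:\{-1,1\}^n\to Z_0$ by $G(\theta)(t)=G_t(\theta)-G_{t^-}(\theta)$
for $t\in\Gamma_0\setminus\{\varnothing\}$, and $G(\theta)(t)=0$ otherwise. Then
$\ex(r_iG)=\alpha_iy_i$. Moreover, $G(\theta)^+(t)=G_s(\theta)$, where $s$ is the
longest initial segment of $t$ in $\Gamma_0$. Hence
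$\gamma_W(\alpha_1y_1,\dots,\alpha_ny_n)\leq4\ee$, which contradicts
\eqref{glow}.
\medskip

\noindent\textsc{Case 2:} $\xi=1$. For each rational $\ee\in(0,1)$ choose $M$
such that all nodes of the trees $T_c(X,5/\ee^2)$, $X\in\ccc$, have length less
than $\ee M$. Let $\alpha^\ee$ be the $\ee$-average with $a_1=\dots=a_M=1/M$. Its
large sets have at least $\ee M$ elements. By Proposition \ref{elton}(ii), every
$X\in\ccc$ satisfies
\begin{equation}\label{unif}
\gamma_X(\alpha^\ee_1x_1,\dots,\alpha^\ee_nx_n)\leq4\ee
\qquad(x_1,\dots,x_n\in B_X),
\end{equation}
with strict inequality. Choosing the functions $G$ coordinatewise, we see that
\eqref{unif} holds in the $\ell_\infty$-sum $B$ of all members of $\ccc$, as
shown by functions with $\|G\|_\infty\leq4\ee$.

For $X\in\ccc$ let $(x_m^X)_m$ be dense in $B_X$, and let $W_0\subseteq B$ be the
closed span of the vectors $(x_m^X)_{X\in\ccc}$, $m\in\nn$. Given a separable
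$W_l$, choose a separable $W_{l+1}\supseteq W_l$ containing the range of such a
function $G$ for every rational $\ee$ and every tuple from a countable dense
subset of $B_{W_l}$. Let $W$ be the closure of $\bigcup_lW_l$. The coordinate
maps show that every $X\in\ccc$ is an isometric quotient of $W$. By continuity,
\eqref{unif} holds in $W$. By \eqref{glow}, if $4\ee<1/\delta$, then
$T_c(W,\delta)$ has no node as long as $\alpha^\ee$. Thus $\psi(W)\leq\omega$.
\end{proof}

The class $\{X\in\sbs:\psi(X)\leq\omega^\xi\}$ contains $\ccc_\xi$. So, by Theorem
\ref{dualq} and \eqref{psilow}, the least value of $\psi$ on its separable
surjectively universal spaces is again $\omega^{\xi+1}$.

\begin{proof}[Proof of Theorem \ref{dual}]
A separable space is surjectively universal for $\sbs$ if and only if it maps
onto $\ell_1$. Hence (i)$\Rightarrow$(ii) follows from parts (ii) and (iii) of
Lemma \ref{basic}.

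Assume (ii). Theorem \ref{dualq}, applied with a sufficiently large $\xi$, gives
a separable space $W$ with $\psi(W)<\omega_1$ having every member of $\ccc$ as an
isometric quotient. This proves (i). Let $\aaa\subseteq\sbs$ be the set of
isometric quotients of $W$, so that $\ccc\subseteq\aaa\subseteq\nq$. Fix a dense
sequence $(y_m)$ in $B_W$. Then $X\in\aaa$ if and only if there is a dense
sequence $(x_m)$ in $B_X$ with $\|\sum a_mx_m\|\leq\|\sum a_my_m\|$ for all
finitely supported rational $(a_m)$. So $\aaa$ is analytic, and (iii) holds.

Finally, let $\aaa\subseteq\nq$ be analytic. Recall that $\sbs$ is the set of
closed subspaces of $C(2^\nn)$ with the Effros--Borel structure. By
\cite[Theorem 12.13]{Ke} there are Borel maps $S_m:\sbs\to C(2^\nn)$ such that
$(S_m(X))_m$ is dense in $X$ for every $X$. A sequence $(x_i)_{i=1}^n$ in $B_X$
belongs to $T_c(X,\delta)$ if and only if there is a sequence $(p_m)$ in
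$\ell_1^n$ such that
\[ \Big\|\sum_ma_mp_m+\sum_ib_ie_i\Big\|_1\leq
\delta\Big\|\sum_ma_mS_m(X)+\sum_ib_ix_i\Big\| \]
for all finitely supported rational $(a_m)$ and $(b_i)$. Therefore the set of
pairs $(X,s)$ with $X\in\aaa$ and $s\in T_c(X,\delta)$ is analytic. On this set
put $(X',s')\prec(X,s)$ if $X'=X$ and $s\sqsubset s'$. This relation is analytic,
and it is well-founded by Lemma \ref{basic}(iii). Analytic well-founded relations
have countable rank \cite[Theorem 31.1]{Ke}, so
$\sup_{X\in\aaa}o(T_c(X,\delta))<\omega_1$. Letting $\delta$ run through the
positive integers, we obtain (iii)$\Rightarrow$(ii).
\end{proof}

\section{A related result and open problems}

For $\xi=1$ the construction gives more than a bound on the index. Recall that,
for $1<p\leq2$, the type $p$ constant of $X$ is the least $\tau$ such that
$(\ex\|\sum r_ix_i\|^2)^{1/2}\leq\tau(\sum\|x_i\|^p)^{1/p}$ for all finite
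sequences $(x_i)$ in $X$.

\begin{thm}
There is an absolute constant $C_2$ with the following property. For every
$1<p\leq2$ and $\tau\geq1$, all separable spaces with type $p$ constant at most
$\tau$ are isometric quotients of one space with a monotone Schauder basis and
type $p$ constant at most $C_2\tau$.
\end{thm}

\begin{proof}
If $X$ belongs to this class, the length $n$ of a node of $T(X,\delta)$ satisfies
$n/\delta\leq\tau n^{1/p}$. So Proposition \ref{code}(i) applies with $\xi=1$, and
the resulting spaces $F_t$ have type $p$ constant at most $2\tau$. By \eqref{kk},
the function $f$ of Proposition \ref{px} is at most
$2K\tau(\sum|y_i|^p)^{1/p}$. That proposition and \eqref{convex} show that $Z$
has type $p$ constant at most $2KC_1\tau$. By Lemma \ref{quot}, the space
$Y_\Gamma$ is as required.
\end{proof}

The space in \cite[Theorem 28]{D2} has two further features. It contains
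complemented copies of the members of the class with the bounded approximation
property, and it can be made to omit certain minimal spaces. We do not obtain
these features together with the optimal index. This suggests the first problem
below. The second concerns the one case in which we did not produce a basis.

\begin{problem}
Can the space $U_\xi$ in Theorem \ref{sharp} be chosen to contain a complemented
copy of every member of $\ccc_\xi$ with the bounded approximation property?
\end{problem}

\begin{problem}
Can the space $W$ in Theorem \ref{dualq} be chosen to have a Schauder basis when
$\xi=1$?
\end{problem}

\end{document}
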